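\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\mre}{Re}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Contractive inequalities in the ball and the disc]{Contractive Hardy--Littlewood inequalities in the ball, and for all exponents in the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brevig, Kulikov, Seip, and Zlotnikov proved that $\|f\|_{\beta,q}\leq\|f\|_{\alpha,p}$ in the unit disc when $0<\alpha<\beta$ and $\alpha/p=\beta/q$, where $\|\cdot\|_{\alpha,p}$ continues the Bergman and Hardy norms to the Dirichlet range. We extend this in two directions. First, we prove the inequality in the unit ball of $\mathbb{C}^n$, Dirichlet range included, whenever $\beta\geq n$ or $p\geq2$, and we find the extremal functions. The proof is variational and uses no isoperimetric inequality. Second, we determine all $\alpha,\beta,p,q$ for which the inequality holds in the disc. A second critical line, $(1-\alpha)/p=(1-\beta)/q$, appears in the Dirichlet range, where every inclusion turns out to be contractive.
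\end{abstract}
\maketitle

\section{Introduction}
Let $\B$ be the unit ball of $\mathbb{C}^n$, and let $v$ and $\sigma$ be normalized volume and surface measure. For a function $F$ on $\B$ and $0\leq t<1$, write
\[M(t,F)\coloneqq\int_{\partial\B}F(\sqrt{t}\,\zeta)\,d\sigma(\zeta).\]
Let $(x)_j$ be the rising factorial. If $\alpha>n-1$, $0<p<\infty$, and $f$ is holomorphic in $\B$, we set
\begin{equation}\label{eq:norm}
\|f\|_{\alpha,p}^p\coloneqq|f(0)|^p+\int_0^1M'(t,|f|^p)\,W_\alpha(t)\,dt,
\end{equation}
where
\[W_\alpha(t)\coloneqq(1-t)^{\alpha-n}\sum_{j=0}^{n-1}\frac{(\alpha-n)_j}{j!}\,t^j,\]
and we say that $f$ is in $A^p_\alpha$ if \eqref{eq:norm} is finite. For $\alpha>n$ this is the Bergman norm with respect to the probability measure
\[dv_\alpha(z)\coloneqq\frac{\Gamma(\alpha)}{n!\,\Gamma(\alpha-n)}(1-|z|^2)^{\alpha-n-1}\,dv(z),\]
and for $\alpha=n$ it is the norm of $H^p(\B)$. Accordingly, we put $v_n\coloneqq\sigma$ and call $\alpha<n$ the Dirichlet range. If $p=2$ and $f(z)=\sum_ka_kz^k$, then
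\begin{equation}\label{eq:hilbert}
\|f\|_{\alpha,2}^2=\sum_{k\in\mathbb{N}_0^n}\frac{k!}{(\alpha)_{|k|}}|a_k|^2.
\end{equation}
We use \eqref{eq:hilbert} to define $A^2_\alpha$ for every $\alpha>0$. It is the Hilbert space with kernel $(1-\langle z,w\rangle)^{-\alpha}$, and $A^2_1$ is the Drury--Arveson space.

For $n=1$, the quantity \eqref{eq:norm} was introduced by Brevig, Kulikov, Seip, and Zlotnikov. Their main result \cite[Theorem~1.3]{BKSZ}, which builds on work of Kulikov \cite{Kulikov} and Llinares \cite{Llinares}, is the following.

\begin{theoremA}
Let $n=1$, $0<\alpha<\beta$, and $\alpha/p=\beta/q$. Then $\|f\|_{\beta,q}\leq\|f\|_{\alpha,p}$ for all $f$ in $A^p_\alpha$, with equality precisely for $f(z)=c(1-\overline{w}z)^{-2\alpha/p}$, where $c\in\mathbb{C}$ and $|w|<1$.
\end{theoremA}

Our first result carries Theorem~A to several variables.

\begin{theorem}\label{thm:ball}
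Let $n\geq2$, $0<\alpha<\beta$, and $\alpha/p=\beta/q$. Assume that both sides of \eqref{eq:main} are defined, that is, $\beta>n-1$ and either $\alpha>n-1$ or $p=2$. If $\beta\geq n$ or $p\geq2$, then
\begin{equation}\label{eq:main}
\|f\|_{\beta,q}\leq\|f\|_{\alpha,p}
\end{equation}
for all $f$ in $A^p_\alpha$. Equality holds precisely for $f(z)=c(1-\langle z,w\rangle)^{-2\alpha/p}$, where $c\in\mathbb{C}$ and $w\in\B$.
\end{theorem}

The choice $p=2$, $\beta=n$ gives a coefficient estimate for Hardy spaces.

\begin{corollary}\label{cor:hardy}
If $2<q<\infty$ and $f(z)=\sum_ka_kz^k$, then
\[\|f\|_{H^q(\B)}^2\leq\sum_{k\in\mathbb{N}_0^n}\frac{k!}{(2n/q)_{|k|}}|a_k|^2.\]
\end{corollary}

When $p=2$ and $\beta/\alpha$ is an integer, \eqref{eq:main} is Burbea's inequality \cite{Burbea}
\begin{equation}\label{eq:burbea}
\|f^m\|_{m\alpha,2}\leq\|f\|_{\alpha,2}^m,\qquad m=1,2,\ldots,
\end{equation}
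an instance of Aronszajn's theorem on products of kernels \cite{Aronszajn}. It gives Corollary~\ref{cor:hardy} for even integers $q$. Li and Su \cite{LiSu} reduced the case $\alpha\geq n$ of \eqref{eq:main} to the isoperimetric inequality in complex hyperbolic space, and a recent preprint of Kalaj \cite{Kalaj} gives a proof of the latter. We therefore claim no novelty for the statement when $\alpha\geq n$, although our proof is independent of these papers. To our knowledge, Theorem~\ref{thm:ball} is new in the Dirichlet range, apart from \eqref{eq:burbea}.

We argue by centering an extremal function and computing a second variation. This is the method of Frank and Lieb \cite{FL}, with roots in work of Hersch \cite{Hersch}. As in Hang and Wang \cite{HW}, we pass through subcritical problems, whose extremals are automatically centered. Two further ideas come from Llinares \cite{Llinares}: comparing an extremal function with its dilations, and estimating a Hardy--Stein integral by H\"older's inequality and a contractive inequality for the derivative.

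Our second result removes the relation $\alpha/p=\beta/q$ from Theorem~A.

\begin{theorem}\label{thm:disc}
Let $n=1$ and $0<\alpha,\beta,p,q<\infty$. Then \eqref{eq:main} holds for all $f$ in $A^p_\alpha$ if and only if
\begin{equation}\label{eq:range}
\beta\geq\max\left\{\alpha,\ \frac{q}{p}\,\alpha,\ 1-\frac{q}{p}(1-\alpha)\right\}.
\end{equation}
\begin{enumerate}
\item[(a)] If \eqref{eq:range} holds and $(\alpha,p)\neq(\beta,q)$, then a nonconstant $f$ in $A^p_\alpha$ gives equality in exactly two situations: $\alpha/p=\beta/q$ and $f$ is as in Theorem~A, or $\alpha=\beta=1$ and $f$ is a constant multiple of an inner function.
\item[(b)] If $\alpha<1$ and \eqref{eq:range} fails, then $A^p_\alpha\not\subset A^q_\beta$.
\end{enumerate}
\end{theorem}

For $\alpha,\beta\geq1$, the characterization \eqref{eq:range} is in \cite{Llinares}. The new part concerns $q<p$ and $\beta<1$, where H\"older's inequality is unavailable. Dayan, Llinares, and Monsalve-L\'opez \cite{DLM} answered Problem~2 of \cite{BKSZ} by showing that $p\mapsto\|f\|_{\alpha,p}$ need not increase when $\alpha<1$. They also proved that $A^p_\alpha\not\subset A^q_\alpha$ for $q<p$ and $\alpha<1/2$. Theorem~\ref{thm:disc} extends this to all $\alpha<1$ and provides the correct monotonicity: the function $p\mapsto\|f\|_{1-sp,p}$ increases on $(0,1/s)$ for every $s>0$.

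Theorem~\ref{thm:ball} leaves out one case, which we have not been able to settle. A partial result is given at the end of Section~\ref{sec:ball}.

\begin{problem}\label{prob}
Let $n\geq2$, $n-1<\alpha<\beta<n$, and $\alpha/p=\beta/q$. Does \eqref{eq:main} hold when $p<2$?
\end{problem}

\subsection*{Organization}
Section~\ref{sec:prelim} develops the properties of \eqref{eq:norm} that we need. Theorem~\ref{thm:ball} is proved in Section~\ref{sec:ball}, and Theorem~\ref{thm:disc} in Section~\ref{sec:disc}.

\section{Preliminaries}\label{sec:prelim}
Let $\cP$ be the set of functions $F\geq0$ on $\B$ such that $\log F$ is plurisubharmonic, together with $F\equiv0$. It is closed under sums, products, and positive powers. If $F$ is in $\cP$, then $w\mapsto\int F(w\zeta)\,d\sigma(\zeta)$ is radial and log-subharmonic in the disc. Hence $M(t,F)$ is continuous and increasing on $[0,1)$, and $\log M(t,F)$ is convex in $\log t$. In particular, $M$ is locally absolutely continuous and $tM'(t,F)$ is increasing.

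For $\gamma>n-1$, we have $W_\gamma(0)=1$ and
\[W_\gamma'(t)=(n-\gamma)b_\gamma t^{n-1}(1-t)^{\gamma-n-1},\qquad b_\gamma\coloneqq\frac{\Gamma(\gamma)}{\Gamma(n)\Gamma(\gamma-n+1)}.\]
Thus $W_\gamma(t)=v_\gamma(\{|z|^2>t\})$ for $\gamma\geq n$, while $W_\gamma\geq1$ for $\gamma<n$. The polynomial factor of $W_\gamma$ equals $b_\gamma>0$ at $t=1$, so
\begin{equation}\label{eq:Wsize}
W_\gamma(t)\asymp(1-t)^{\gamma-n}\qquad(0\leq t<1),
\end{equation}
locally uniformly in $\gamma$. For $F$ in $\cP$, define
\begin{align*}
\Lambda_\gamma(F)&\coloneqq F(0)+\int_0^1M'(t,F)W_\gamma(t)\,dt,\\
D_\gamma(F)&\coloneqq b_\gamma\int_0^1M'(t,F)\,t^n(1-t)^{\gamma-n}\,dt.
\end{align*}
If $\gamma>n$, then $\Lambda_\gamma(F)=\int F\,dv_\gamma$. The Beta integral and analytic continuation in $\gamma$ give
\begin{equation}\label{eq:moments}
\Lambda_\gamma(|z|^{2N})=\frac{(n)_N}{(\gamma)_N},\qquad D_\gamma(|z|^{2N})=\frac{N}{N+\gamma}\frac{(n)_N}{(\gamma)_N}.
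\end{equation}
If $F=\sum_j|f_j|^2$ is a finite sum with $f_j$ holomorphic, then $M(t,F)$ is a power series with nonnegative coefficients. Applying \eqref{eq:moments} term by term then defines $\Lambda_\gamma(F)$ and $D_\gamma(F)$ for all $\gamma>0$, and $\Lambda_\gamma(F)=\sum_j\|f_j\|_{\gamma,2}^2$. We call $(\gamma,F)$ \emph{admissible} if either $\gamma>n-1$ and $F\in\cP$, or $\gamma>0$ and $F$ is such a sum of squares. We write $F_\tau(z)\coloneqq F(\sqrt\tau z)$.

\begin{lemma}\label{lem:identities}
If $(\gamma,F)$ is admissible, then
\begin{align}
\Lambda_\gamma(F)&=\Lambda_{\gamma+1}(F)+D_\gamma(F),\label{eq:split}\\
\Lambda_{\gamma+1}(F)&=\int_0^1\gamma\tau^{\gamma-1}\Lambda_\gamma(F_\tau)\,d\tau,\label{eq:dilate}\\
\gamma\Lambda_\gamma(|z|^2F)&=n\Lambda_\gamma(F)+(\gamma-n)D_\gamma(F),\label{eq:shift}
\end{align}
the last provided $\Lambda_\gamma(F)<\infty$. Moreover, $D_\gamma(F)=0$ only if $F$ is constant. If $F=|f|^p$ with $p\geq2$, then
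\begin{equation}\label{eq:HS}
D_\gamma(|f|^p)=\frac{p^2}{4\gamma(\gamma+1)}\Lambda_{\gamma+2}\big(|f|^{p-2}|\nabla f|^2\big).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:moments}, the first three identities hold for $F=|z|^{2N}$, and hence for sums of squares. If $\gamma>n-1$, Tonelli's theorem expresses each side as $cF(0)+\int_0^1k(t)M'(t,F)\,dt$, with $c$ and $k\in L^1(0,1)$ independent of $F$. Since $c$ and $k$ are determined by the values at $F=|z|^{2N}$, the identities follow.

If $D_\gamma(F)=0$, then $M(t,F)$ is constant, so $F$ is harmonic. A positive harmonic function with subharmonic logarithm is constant.

Finally, let $\Delta=\sum_j\partial_j\overline\partial_j$, so that $\Delta|f|^p=\frac{p^2}{4}|f|^{p-2}|\nabla f|^2$. Green's formula reads $t^nM'(t,F)=\int_0^ts^{n-1}M(s,\Delta F)\,ds$. We obtain \eqref{eq:HS} by inserting this into the definition of $D_\gamma$, or by comparing coefficients if $p=2$.
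\end{proof}

For $\gamma>n-1$ and $0<s<1$, we will use the truncation
\begin{equation}\label{eq:trunc}
\begin{split}
\Lambda^s_\gamma(F)&\coloneqq F(0)+\int_0^sM'(t,F)W_\gamma(t)\,dt\\
&=M(s,F)W_\gamma(s)-\int_0^sM(t,F)W_\gamma'(t)\,dt.
\end{split}
\end{equation}
Suppose that $F_j\to F$ in $L^1_{\mathrm{loc}}$, with all functions in $\cP$. Being monotone, the means converge pointwise on $(0,1)$, so $\Lambda^s_\gamma(F_j)\to\Lambda_\gamma^s(F)$. Hence $\Lambda_\gamma=\sup_s\Lambda^s_\gamma$ is lower semicontinuous. By Fatou's lemma, so is \eqref{eq:hilbert} under locally uniform convergence.

Let $\varphi_a$ be the standard involution of $\B$ exchanging $0$ and $a$ (see \cite[Section~2.2]{Rudin}), and put
\[J_a(z)\coloneqq\frac{1-|a|^2}{|1-\langle z,a\rangle|^2}.\]
Then $1-|\varphi_a(z)|^2=J_a(z)(1-|z|^2)$ and $J_a\circ\varphi_a=1/J_a$. The next lemma is proved by analytic continuation, as in \cite[Theorem~1.1]{BKSZ}.

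\begin{lemma}\label{lem:inv}
If $(\gamma,F)$ is admissible and $a\in\B$, then
\[\Lambda_\gamma\big((F\circ\varphi_a)J_a^\gamma\big)=\Lambda_\gamma(F)\qquad\text{and}\qquad F(a)(1-|a|^2)^\gamma\leq\Lambda_\gamma(F).\]
\end{lemma}
\begin{proof}
The estimate follows from the identity, because $F(0)\leq\Lambda_\gamma(F)$. For sums of squares, the identity is the transformation rule for the kernel \cite[Theorem~2.2.2]{Rudin}. If $F$ is smooth on $\overline\B$, both sides are analytic for $\mre\gamma>n-1$, and they agree for $\gamma>n$ by a change of variables.

For general $F$ in $\cP$, fix $\tau<1$ and let $G_j$ be mollifications of $F_\tau$. They are smooth and log-plurisubharmonic near $\overline\B$. By convexity, the derivatives $M'(t,G_j)$ are uniformly bounded near $t=1$, so $\Lambda_\gamma(G_j)\to\Lambda_\gamma(F_\tau)$. Also, $\Lambda_\gamma(F_\tau)\leq\Lambda_\gamma(F)$ since $tM'(t,F)$ increases. Letting $j\to\infty$ and then $\tau\to1$, we get $\Lambda_\gamma((F\circ\varphi_a)J_a^\gamma)\leq\Lambda_\gamma(F)$ by lower semicontinuity. The transformation is an involution, so equality holds.
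\end{proof}

In the Dirichlet range, $\Lambda_\gamma$ is not integration against a positive measure. The following lemma allows us to differentiate it nonetheless.

\begin{lemma}\label{lem:form}
Let $(\gamma,F)$ be admissible with $\Lambda_\gamma(F)=1$. Then $\|g\|_F^2\coloneqq\Lambda_\gamma(F|g|^2)$ is given by a nonnegative Hermitian form $(\cdot,\cdot)_F$ on the holomorphic functions $g$ for which it is finite. If $\psi(w)=1+c_1w+c_2w^2+\cdots$ is holomorphic near $0$ and $\ell(z)=\langle z,a\rangle$, then, as $a\to0$,
\[\|\psi(\ell)\|_F^2=1+2\mre(c_1\ell+c_2\ell^2,1)_F+|c_1|^2\|\ell\|_F^2+O(|a|^3).\]
\end{lemma}
\begin{proof}
The first claim is clear for sums of squares. Otherwise, \eqref{eq:trunc} shows that $\|g\|_F^2$ is the increasing limit of the nonnegative Hermitian forms $\Lambda_\gamma^s(F|g|^2)$. Since $|a|^2|z|^2-|\ell|^2$ is a sum of squares of linear forms, \eqref{eq:split} and \eqref{eq:shift} give
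\[\|\ell g\|_F^2\leq|a|^2\Lambda_\gamma(|z|^2F|g|^2)\leq\max(1,n/\gamma)\,|a|^2\|g\|_F^2.\]
The triangle inequality and lower semicontinuity now yield $\|\psi(\ell)-1-c_1\ell-c_2\ell^2\|_F=O(|a|^3)$.
\end{proof}

\section{Contractive Hardy--Littlewood inequalities in the ball}\label{sec:ball}
For $U$ in $\cP$, write $[U]_\gamma\coloneqq\Lambda_\gamma(U^\gamma)^{1/\gamma}$. With $U=|f|^{p/\alpha}$, inequality \eqref{eq:main} becomes
\begin{equation}\label{eq:goal}
[U]_\beta\leq[U]_\alpha.
\end{equation}
Fix $\alpha<\beta$ with $\beta>n-1$. Let $\cC$ be either $\cP$ or the class of all $|f|^{p/\alpha}$ with $f$ holomorphic. If $\alpha\leq n-1$, we take the latter class with $p=2$. For $\eps\geq0$, set $\gamma\coloneqq\beta+\eps$ and
\[C_\eps\coloneqq\sup\big\{\Lambda_\gamma(U^\beta):U\in\cC,\ [U]_\alpha\leq1\big\}\geq1.\]
By Lemma~\ref{lem:inv}, every competitor satisfies
\begin{equation}\label{eq:point}
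U(z)\leq(1-|z|^2)^{-1}.
\end{equation}
We call $U$ an \emph{$\eps$-extremal} if $[U]_\alpha=1$ and $\Lambda_\gamma(U^\beta)=C_\eps<\infty$. We then put
\[x\coloneqq D_\alpha(U^\alpha),\qquad y\coloneqq D_\gamma(U^\beta)/C_\eps.\]
Both numbers lie in $[0,1]$, and they measure how far $U$ is from being constant. The proof has four steps.
\begin{itemize}
\item[\textbf{1.}] Show that $\eps$-extremals exist for $\eps>0$, and that \eqref{eq:goal} follows if $y\to0$ as $\eps\to0$ (Lemma~\ref{lem:exist}).
\item[\textbf{2.}] Obtain one inequality between $x$ and $y$ from the second variation (Lemma~\ref{lem:second}). It suffices when $\alpha\leq n\leq\beta$.
\item[\textbf{3.}] Obtain a second inequality, from dilations if $\alpha>n$ (Lemma~\ref{lem:dil}) and from \eqref{eq:HS} if $\beta<n$ (Lemma~\ref{lem:strip}).
\item[\textbf{4.}] Identify the cases of equality by taking $\eps=0$.
\end{itemize}

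\begin{lemma}\label{lem:exist}
Suppose that $C_\eps<\infty$ for all $\eps>0$. Then an $\eps$-extremal exists for each $\eps>0$. If $y\to0$ for these as $\eps\to0$, then \eqref{eq:goal} holds on $\cC$.
\end{lemma}
\begin{proof}
Let $(U_j)$ be a maximizing sequence. By \eqref{eq:point} and either Montel's theorem or the compactness theorem for plurisubharmonic functions \cite[Theorem~3.2.12]{Hormander}, we may assume that $U_j^\lambda\to U^\lambda$ in $L^1_{\mathrm{loc}}$ for all $\lambda>0$, with $U$ in $\cC$. Lower semicontinuity gives $[U]_\alpha\leq1$. By \eqref{eq:Wsize},
\[\Lambda_\gamma(U_j^\beta)\leq\Lambda^s_\gamma(U_j^\beta)+K(1-s)^{\eps/2}C_{\eps/2},\]
with $K$ independent of $j$ and $s$. Letting $j\to\infty$ and then $s\to1$, we get $\Lambda_\gamma(U^\beta)=C_\eps$. Homogeneity forces $[U]_\alpha=1$.

Now fix $0<s<1$. By \eqref{eq:Wsize}, there is a constant $K_s$ such that $W_\gamma(t)\leq K_sb_\gamma t^n(1-t)^{\gamma-n}$ for $s\leq t<1$ and $\eps\leq1$. Together with \eqref{eq:point}, this shows that
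\[C_\eps\leq\Lambda^s_\gamma(U^\beta)+K_sD_\gamma(U^\beta)\leq(1-s)^{-\beta}\max_{[0,s]}W_\gamma+K_s\,y\,C_\eps.\]
Letting $\eps\to0$ and then $s\to0$, we find that $C_\eps\to1$. Since $W_{\beta+\eps}\to W_\beta$ pointwise, Fatou's lemma gives \eqref{eq:goal}.
\end{proof}

We say that an $\eps$-extremal is \emph{centered} if $(z_j,1)_F=0$ for all $j$, where $(\cdot,\cdot)_F$ is the form attached to the pair $(\gamma,F)$ with $F=U^\beta/C_\eps$.

\begin{lemma}\label{lem:second}
If $\eps>0$, then every $\eps$-extremal is centered. If $\eps\geq0$, then every centered $\eps$-extremal satisfies
\begin{equation}\label{eq:star}
(\beta-n)y\leq(\alpha-n)x+n\eps/\beta.
\end{equation}
\end{lemma}
\begin{proof}
Let $\ell(z)=\langle z,a\rangle$. The function $V=(U\circ\varphi_a)J_a$ is in $\cC$, and $[V]_\alpha=1$. Lemma~\ref{lem:inv}, applied to $U^\beta J_a^\eps$, and Lemma~\ref{lem:form} give
\[1\geq\frac{\Lambda_\gamma(V^\beta)}{C_\eps}=\Lambda_\gamma(FJ_a^\eps)=(1-|a|^2)^\eps\big\|(1-\ell)^{-\eps}\big\|_F^2=1+2\eps\mre(\ell,1)_F+O(|a|^2).\]
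This proves the first assertion.

Next take $V=U|e^{\ell}|^2$, which is also in $\cC$. Let $\|\cdot\|_E$ be the seminorm attached to $(\alpha,E)$ with $E=U^\alpha$. By the definition of $C_\eps$,
\[\frac1\beta\log\big\|e^{\beta\ell}\big\|_F^2\leq\frac1\alpha\log\big\|e^{\alpha\ell}\big\|_E^2.\]
Both sides vanish at $a=0$. The left side has no linear term in $a$, so neither does the right side, which means that $(\ell,1)_E=0$. The quadratic terms then give
\[\beta\|\ell\|_F^2+\beta\mre(\ell^2,1)_F\leq\alpha\|\ell\|_E^2+\alpha\mre(\ell^2,1)_E.\]
Adding the inequalities for $a$ and $ia$ removes the terms containing $\ell^2$. We sum over an orthonormal basis and obtain $\beta\Lambda_\gamma(|z|^2F)\leq\alpha\Lambda_\alpha(|z|^2E)$. By \eqref{eq:shift}, this reads
\[\frac{\beta}{\gamma}\big(n+(\gamma-n)y\big)\leq n+(\alpha-n)x,\]
or equivalently $(\beta-n)y\leq(\alpha-n)x+n\eps(1-y)/\gamma$.
\end{proof}

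\begin{lemma}\label{lem:dil}
If $\alpha>n$ and $\eps\geq0$, then every $\eps$-extremal satisfies $x\leq y+\eps/\beta$.
\end{lemma}
\begin{proof}
Put $A(\tau)\coloneqq\Lambda_\alpha(U_\tau^\alpha)=\int M(\tau|z|^2,U^\alpha)\,dv_\alpha(z)$. By H\"older's inequality, $\log A$ is convex in $\log\tau$. Since $A(1)=1$, we have $A(s^{\alpha/\beta})^{\beta/\alpha}\leq A(s)$. Moreover, $\Lambda_\gamma(U_\tau^\beta)\leq C_\eps A(\tau)^{\beta/\alpha}$, because $U_\tau$ is in $\cC$. We use \eqref{eq:split}, \eqref{eq:dilate}, and the substitution $\tau=s^{\alpha/\beta}$ to get
\begin{align*}
1-y&=\frac1{C_\eps}\int_0^1\gamma\tau^{\gamma-1}\Lambda_\gamma(U_\tau^\beta)\,d\tau\leq\frac\gamma\beta\int_0^1\beta\tau^{\beta-1}A(\tau)^{\beta/\alpha}\,d\tau\\
&\leq\frac\gamma\beta\int_0^1\alpha s^{\alpha-1}A(s)\,ds=\frac{\gamma}{\beta}(1-x).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:bergman}
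Let $0<\alpha<\beta$ and $\beta\geq n$. Then \eqref{eq:goal} holds for all $U$ in $\cP$ if $\alpha>n-1$, and for all $U=|f|^{2/\alpha}$ in any case.
\end{lemma}
\begin{proof}
Assume first that $\beta>n$. We begin by checking that $C_\eps<\infty$ for $\eps>0$.

Let $\alpha>n-1$ and $\cC=\cP$, and let $[U]_\alpha\leq1$. On the ball $|z|^2<s$, we have $U\leq L\coloneqq(1-s)^{-1}$. There, $(\beta/\alpha)^2L^{\beta-\alpha}U^\alpha-U^\beta$ is an increasing convex function of $\log U$, so its spherical means increase. Letting $s$ decrease to $t$, we get
\begin{equation}\label{eq:crude}
M'(t,U^\beta)\leq(\beta/\alpha)^2(1-t)^{\alpha-\beta}M'(t,U^\alpha)
\end{equation}
for almost every $t$. By \eqref{eq:Wsize}, $C_\eps<\infty$.

Let $\alpha\leq n-1$ and $\|f\|_{\alpha,2}\leq1$, and let $g_j$ be the part of the Taylor series of $f$ with degrees in $[2^j,2^{j+1})$. From \eqref{eq:hilbert} and the Cauchy--Schwarz inequality, $\|g_j\|_{H^2}^2\lesssim2^{j(\alpha-n)}$ and $\|g_j\|_\infty^2\lesssim2^{j\alpha}$. With $q=2\beta/\alpha$, it follows that $\|g_j\|_{H^q}^q\lesssim2^{j(\beta-n)}$. On each slice, $g_j$ vanishes to order $2^j$ at the origin, so $M(t,|g_j|^q)\leq t^{2^jq/2}\|g_j\|_{H^q}^q$. Hence $\|g_j\|_{\gamma,q}^q\lesssim2^{-j\eps}$, and $C_\eps<\infty$ by the triangle inequality.

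If $\alpha\leq n$, then \eqref{eq:star} gives $(\beta-n)y\leq n\eps/\beta$. If $\alpha>n$, then \eqref{eq:star} and Lemma~\ref{lem:dil} give $(\beta-\alpha)y\leq\alpha\eps/\beta$. In both cases Lemma~\ref{lem:exist} applies.

To reach $\beta=n$, let $\beta\to n^+$ in $W_\beta(s)M(s,U^\beta)\leq\Lambda_\beta(U^\beta)\leq[U]_\alpha^\beta$. This gives $M(s,U^n)\leq[U]_\alpha^n$ for all $s<1$.
\end{proof}

We turn to $\beta<n$. The functions in $\cP$ to which we now apply Lemma~\ref{lem:bergman} need not be powers of a single $|f|$.

\begin{lemma}\label{lem:strip}
Under the assumptions of Theorem~\ref{thm:ball}, inequality \eqref{eq:main} holds when $\beta<n$ and $p\geq2$.
\end{lemma}
\begin{proof}
We may assume that $\alpha>1/n$. Otherwise $p=2$, and we choose an integer $m$ with $1/n<m\alpha\leq2/n$, apply the result to $f^m$ in $A^2_{m\alpha}$, and use \eqref{eq:burbea}.

Let $\cC$ consist of the functions $U=|f|^{p/\alpha}$, and suppose that $[U]_\alpha\leq1$. Since $p\geq2$, the function $G\coloneqq(|f|^{p-2}|\nabla f|^2)^{1/(\alpha+2)}$ is in $\cP$. Lemma~\ref{lem:bergman} shows that $[U]_{\gamma+1}\leq1$, $[U]_{\gamma+2}\leq1$, and $[G]_{\gamma+2}\leq[G]_{\alpha+2}$. When $p=2$, the last bound is obtained by applying that lemma to each $\partial_jf$ and using Minkowski's inequality for $|\nabla f|^2=\sum_j|\partial_jf|^2$. H\"older's inequality for the probability measure $v_{\gamma+2}$ now gives
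\[\Lambda_{\gamma+2}\big(|f|^{q-2}|\nabla f|^2\big)=\Lambda_{\gamma+2}\big(G^{\alpha+2}U^{\beta-\alpha}\big)\leq[G]_{\gamma+2}^{\alpha+2}[U]_{\gamma+2}^{\beta-\alpha}\leq\Lambda_{\alpha+2}\big(|f|^{p-2}|\nabla f|^2\big).\]
By \eqref{eq:HS}, this implies that
\[D_\gamma(U^\beta)\leq\theta D_\alpha(U^\alpha),\qquad\theta\coloneqq\frac{\beta(\alpha+1)}{\alpha(\beta+1)}.\]
Since $\Lambda_{\gamma+1}(U^\beta)\leq[U]_{\gamma+1}^\beta\leq1$, we get $C_\eps\leq1+\theta$ from \eqref{eq:split}. Since $C_\eps\geq1$, every $\eps$-extremal satisfies $y\leq\theta x$. Inserting this into \eqref{eq:star}, we obtain
\[\big((n-\alpha)-\theta(n-\beta)\big)x\leq n\eps/\beta.\]
The coefficient of $x$ is positive, because
\[\frac{\alpha(n-\alpha)}{\alpha+1}-\frac{\beta(n-\beta)}{\beta+1}=(\beta-\alpha)\left(1-\frac{n+1}{(\alpha+1)(\beta+1)}\right)\]
and $(\alpha+1)(\beta+1)>(1+1/n)n=n+1$. Thus $y\leq\theta x=O(\eps)$, and Lemma~\ref{lem:exist} applies.
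\end{proof}

\begin{proof}[Final part of the proof of Theorem~\ref{thm:ball}]
Lemmas~\ref{lem:bergman} and~\ref{lem:strip} establish \eqref{eq:main}. The stated functions give equality by Lemma~\ref{lem:inv}. Conversely, suppose that $U=|f|^{p/\alpha}$ satisfies $[U]_\beta=[U]_\alpha=1$, so that $U$ is a $0$-extremal.

Let $\beta\geq n$. The probability measure $d\mu=|f|^q\,dv_\beta$ has no atoms. As $a$ tends to a point $\zeta\in\partial\B$, we have $\varphi_a(z)\to\zeta$ for all $z\neq\zeta$. Hence $a\mapsto\int\varphi_a\,d\mu$ extends continuously to $\overline\B$ as the identity on $\partial\B$, and by Brouwer's theorem it vanishes at some $a\in\B$. Then $V=(U\circ\varphi_a)J_a$ is a centered $0$-extremal. For $V$, inequality \eqref{eq:star} gives $x=0$ if $\beta=n$. If $\beta>n$, it gives $y=0$, with the help of Lemma~\ref{lem:dil} when $\alpha>n$. By Lemma~\ref{lem:identities}, $V$ is constant. Thus $U=J_a$, and $f$ has the stated form.

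Let $\beta<n$ and $p\geq2$, and put $\alpha_0=\max(\alpha,n-1)$. By \eqref{eq:main}, the function $\gamma\mapsto[U]_\gamma$ is nonincreasing and at most $1$ on $(\alpha_0,\infty)$, so it equals $1$ on $(\alpha_0,\beta]$. Set $u(z)=U(z)(1-|z|^2)$. By \eqref{eq:split} and \eqref{eq:HS},
\[\Lambda_\gamma(U^\gamma)=h_1(\gamma)\int u^\gamma\,d\mu_1+h_2(\gamma)\int u^\gamma\,d\mu_2,\]
where $\mu_1,\mu_2$ are positive measures independent of $\gamma$, and $h_1,h_2$ are positive and real analytic. The integrals converge for all $\gamma>\alpha_0$, so they are real analytic there. Hence $[U]_n=1$, and the previous case applies.
\end{proof}

\begin{remark}
In the setting of Problem~\ref{prob}, estimate \eqref{eq:crude} shows that $C_\eps<\infty$ and $y\leq\beta^2b_\gamma x/(\alpha^2b_\alpha)$. The argument of Lemma~\ref{lem:strip} therefore proves \eqref{eq:main} for all $p$ whenever $\beta^2(n-\beta)b_\beta<\alpha^2(n-\alpha)b_\alpha$. For each $\alpha$, this covers all $\beta$ close enough to $n$. The inequality also holds for every $f$ without zeros, as one sees by applying Theorem~\ref{thm:ball} to $f^{p/2}$.
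\end{remark}

\section{The full range of exponents in the disc}\label{sec:disc}
In this section $n=1$, so $W_\alpha(t)=(1-t)^{\alpha-1}$. We abbreviate $M_p(t)\coloneqq M(t,|f|^p)$. The main point is the following substitute for H\"older's inequality.

\begin{lemma}\label{lem:holder}
Let $w$ be continuous and strictly increasing on $[0,1)$ with $w(0)=1$, and put
\[N_p(f)^p\coloneqq|f(0)|^p+\int_0^1w(t)^p\,dM_p(t).\]
If $0<q<p$, $f$ is nonconstant, and $N_p(f)<\infty$, then $N_q(f)<N_p(f)$.
\end{lemma}
\begin{proof}
Normalize so that $N_p(f)=1$. Define
\[P(x)\coloneqq\frac{x^p}{p}-\frac{x^q}{q},\qquad Q(x)\coloneqq P(\min(x,1)),\qquad x\geq0.\]
The function $Q$ is nonincreasing, and $Q\geq\frac1p-\frac1q$. The difference $P-Q$ vanishes on $[0,1]$ and is an increasing convex function of $\log x$. Hence $(P-Q)(\lambda|f|)$ is subharmonic for each $\lambda>0$, and its means increase. For $H(\lambda,t)\coloneqq M(t,Q(\lambda|f|))$ and $t<t'$, this says that
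\begin{equation}\label{eq:step}
H(\lambda,t')-H(\lambda,t)\leq\frac{\lambda^p}{p}\big(M_p(t')-M_p(t)\big)-\frac{\lambda^q}{q}\big(M_q(t')-M_q(t)\big).
\end{equation}

Moreover, $H$ is nonincreasing in $\lambda$. Since $f$ is nonconstant, $|f(0)|<1$, so there are $0<s<s'<1$ such that $0<w(s')|f|<1$ on the annulus $s\leq|z|^2\leq s'$. Consequently, $\partial_\lambda H\leq-c<0$ for $s\leq t\leq s'$ and $1\leq\lambda\leq w(s')$.

Take a partition $0=t_0<\cdots<t_m=T$ containing $s$ and $s'$. We pass from $H(w(t_j),t_j)$ to $H(w(t_{j+1}),t_{j+1})$ by first increasing $t$, using \eqref{eq:step}, and then increasing $\lambda$. The steps in $\lambda$ lower $H$ by a total of at least $\eta\coloneqq c(w(s')-w(s))>0$. We sum over $j$, use that $H(1,0)\leq P(|f(0)|)$, and refine the partition to get
\[\frac1p-\frac1q\leq H(w(T),T)\leq P(|f(0)|)+\frac1p\int_0^Tw^p\,dM_p-\frac1q\int_0^Tw^q\,dM_q-\eta.\]
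Letting $T\to1$, we conclude that $N_q(f)^q\leq1-q\eta$.
\end{proof}

\begin{proof}[Proof of sufficiency and of part (a) in Theorem~\ref{thm:disc}]
If $f$ is nonconstant, then $\|f\|_{\beta,q}$ is strictly decreasing in $\beta$ wherever it is finite. It is therefore enough to treat the case of equality in \eqref{eq:range}, with $q\neq p$.

If $q>p$, then $\beta=\alpha q/p$, and we use Theorem~A. If $q<p$ and $\alpha\geq1$, then $\beta=\alpha$, and we use H\"older's inequality. Equality then means that $|f|$ is constant almost everywhere with respect to $v_\alpha$. Thus $f$ is constant if $\alpha>1$, and a multiple of an inner function if $\alpha=1$. If $q<p$ and $\alpha<1$, then $s\coloneqq(1-\alpha)/p=(1-\beta)/q$ is positive, and we use Lemma~\ref{lem:holder} with $w(t)=(1-t)^{-s}$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:disc}]
If $f$ has no zeros, then $\|f\|_{\alpha,p}^p=\|f^{p/2}\|_{\alpha,2}^2$. Hence, as $\delta\to0$,
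\[\|1+\delta z^k\|_{\alpha,p}=1+\frac{p\,k!}{4(\alpha)_k}\delta^2+O(\delta^4).\]
So \eqref{eq:main} requires $q/(\beta)_k\leq p/(\alpha)_k$ for all $k\geq1$. Taking $k=1$ gives $\beta\geq\alpha q/p$, and letting $k\to\infty$ gives $\beta\geq\alpha$. Finally,
\[\|z^k\|_{\alpha,p}^p=\frac{\Gamma(\alpha)\Gamma(kp/2+1)}{\Gamma(kp/2+\alpha)}\asymp k^{1-\alpha},\]
so \eqref{eq:main} also requires $(1-\beta)/q\leq(1-\alpha)/p$.
\end{proof}

Part (b) needs separate examples, since $A^p_\alpha$ is in general not a linear space \cite{DLM} and the closed graph theorem is unavailable.

\begin{proof}[Proof of Theorem~\ref{thm:disc}~(b)]
When $\alpha<1$, the maximum in \eqref{eq:range} is attained by the second or the third term. By \eqref{eq:hilbert}, the function $(1-z)^{-\eta}$ is in $A^p_\alpha$ if and only if $\eta<\alpha/p$. This settles the case $\beta<\alpha q/p$.

Suppose that $\beta<1-(1-\alpha)q/p$. Choose $0<s\leq(1-\alpha)/2$ such that
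\[(1+s)\beta+(1-\alpha)q/p\leq1.\]
Let $\eta=(1-\alpha)/(sp)$ and $g(z)=(1-z)^\eta$, so that $g$ is in $A^p_\alpha$ and $\eta p\geq2$. Let $B$ be the Blaschke product with zeros
\[a_k=(1-d_k)e^{ik^{-s}},\qquad d_k=k^{-1-s},\qquad k\geq2.\]
These points are separated in the pseudohyperbolic metric, and $|g(a_k)|^p\asymp k^{\alpha-1}$. Tonelli's theorem in \eqref{eq:norm} gives (compare \cite[Section~5]{BKSZ} and \cite[Section~2]{DLM})
\begin{equation}\label{eq:inner}
\|Bg\|_{\alpha,p}^p=\|g\|_{\alpha,p}^p+(1-\alpha)\int|g|^p\big(1-|B|^p\big)(1-|z|^2)^{\alpha-2}\,dv,
\end{equation}
and the same formula holds for $(\beta,q)$.

We have $1-|B|^p\lesssim\sum_k(1-|\varphi_{a_k}|^2)$ and $|g(z)|^p\lesssim|g(a_k)|^p+|1-\overline{a_k}z|^2$. By the estimate $\int(1-|z|^2)^{\alpha-1}|1-\overline{a_k}z|^{-2}\,dv\asymp d_k^{\alpha-1}$ from \cite[Proposition~1.4.10]{Rudin}, the integral in \eqref{eq:inner} is at most a constant times
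\[\sum_k\big(d_k^\alpha|g(a_k)|^p+d_k\big)\asymp\sum_k\big(k^{-1-s\alpha}+k^{-1-s}\big)<\infty.\]
Thus $Bg$ is in $A^p_\alpha$. On disjoint pseudohyperbolic discs of a small fixed radius about the points $a_k$, we have $|B|\leq1/2$ and $|g|\asymp|g(a_k)|$. The corresponding integral for $(\beta,q)$ is therefore at least a constant times
\[\sum_kd_k^\beta|g(a_k)|^q\asymp\sum_kk^{-(1+s)\beta-(1-\alpha)q/p}=\infty.\]
Hence $Bg$ is not in $A^q_\beta$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aronszajn} N. Aronszajn, \emph{Theory of reproducing kernels}, Trans. Amer. Math. Soc. \textbf{68} (1950), 337--404.
\bibitem{BKSZ} O. F. Brevig, A. Kulikov, K. Seip, and I. Zlotnikov, \emph{Contractive Hardy--Littlewood inequalities in the Dirichlet range}, arXiv:2510.14333.
\bibitem{Burbea} J. Burbea, \emph{Sharp inequalities for holomorphic functions}, Illinois J. Math. \textbf{31} (1987), 248--264.
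\bibitem{DLM} A. Dayan, A. Llinares, and M. Monsalve-L\'opez, \emph{$A^p_\alpha$ classes in the Dirichlet range: inner-outer factorization, Carleson measures and weak products}, arXiv:2604.21347.
\bibitem{FL} R. L. Frank and E. H. Lieb, \emph{Sharp constants in several inequalities on the Heisenberg group}, Ann. of Math. (2) \textbf{176} (2012), 349--381.
\bibitem{HW} F. Hang and X. Wang, \emph{A simpler proof of Frank and Lieb's sharp inequality on the Heisenberg group}, preprint, 2022.
\bibitem{Hersch} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.
\bibitem{Hormander} L. H\"ormander, \emph{Notions of convexity}, Birkh\"auser, Boston, 1994.
\bibitem{Kalaj} D. Kalaj, \emph{The Gromov--Ros conjecture for rank-one symmetric spaces of noncompact type}, arXiv:2607.20055.
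\bibitem{Kulikov} A. Kulikov, \emph{Functionals with extrema at reproducing kernels}, Geom. Funct. Anal. \textbf{32} (2022), 938--949.
\bibitem{LiSu} X. Li and G. Su, \emph{Contraction property on complex hyperbolic ball}, arXiv:2411.01911.
\bibitem{Llinares} A. Llinares, \emph{Contractive inequalities between Dirichlet and Hardy spaces}, Rev. Mat. Iberoam. \textbf{40} (2024); arXiv:2209.14104.
\bibitem{Rudin} W. Rudin, \emph{Function theory in the unit ball of $\mathbb{C}^n$}, Springer, New York, 1980.
\end{thebibliography}

\end{document}
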